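# Exact Random-Coding Rates and Exponents for Mismatched Successive Decoding over the Multiple-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the multi-letter successive decoder of Scarlett, Martinez and Guillén i Fàbregas for the mismatched multiple-access channel (MAC). For independent constant-composition codebooks, we derive a rate region and an error exponent that improve on theirs. The gain in sum rate can be strict even after the input distributions are optimized. For channels with positive transition probabilities and metrics meeting explicit generic conditions, the exponent is the exact ensemble exponent and the region has a strong ensemble converse, apart from at most countably many values of the second user's rate. The analysis also gives the exact constant-composition random-coding exponent of optimal decoding for every two-user discrete memoryless interference channel. Finally, we give a channel and metric for which neither of the true capacity regions of successive and maximum-metric decoding contains the other.

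## I. Introduction

In mismatched decoding, the receiver must use a prescribed metric that need not agree with the channel law [5]. We consider a memoryless MAC $W(y|x_1,x_2)$ with finite alphabets and a metric $q(x_1,x_2,y)\ge0$, whose product over $n$ letters is written $q^n$. User $\nu=1,2$ maps a uniform message to one of $M_\nu$ codewords. The *maximum-metric* decoder selects

$$(\hat m_1,\hat m_2)=\arg\max_{(i,j)}q^n(\boldsymbol x_1^{(i)},\boldsymbol x_2^{(j)},\boldsymbol y).\tag{1}$$

Our main subject is the *successive* decoder of [1]:

$$\hat m_1=\arg\max_i\sum_jq^n(\boldsymbol x_1^{(i)},\boldsymbol x_2^{(j)},\boldsymbol y),\qquad \hat m_2=\arg\max_jq^n(\boldsymbol x_1^{(\hat m_1)},\boldsymbol x_2^{(j)},\boldsymbol y).\tag{2}$$

When $q=W$, the first step is the optimal decoder for one receiver of an interference channel.

As in [1], ties count as errors. A pair $(R_1,R_2)$ is *achievable* if, for each $\delta>0$, some sequence of codes with $M_\nu\ge e^{n(R_\nu-\delta)}$ has vanishing average error probability. The achievable pairs form the *capacity region* of the decoder. This model is the *standard* MAC. In the *cognitive* MAC, user 2 knows both messages and has codewords $\boldsymbol x_2^{(i,j)}$.

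### A. Previous Work and Contributions

For the rule (1), Lapidoth [2] found the random-coding rate region of the standard MAC, and the exact ensemble exponent was obtained in [3]. Somekh-Baruch [4] treated the cognitive MAC.

For the rule (2), Scarlett, Martinez and Guillén i Fàbregas [1] gave achievable regions and exponents, and proved ensemble tightness in the cognitive case. They left two questions open:

- Is their region for the standard MAC ensemble-tight?
- Does either of the true capacity regions of (1) and (2) always contain the other?

To our knowledge, their region has remained the best known for (2). Recent work on stochastic decoding [10] concerns the single-user channel.

For the matched interference channel, lower bounds on the random-coding exponent were given by Etkin, Merhav and Ordentlich [6] and by Huleihel and Merhav [7]. According to [1], the method of [7] gives no larger rate region under mismatch. Exact exponents are known when each message has its own independent set of terms in the sum, as in bin index decoding [8] and superposition coding [9]. In (2), all the sums share one codebook, so they are dependent.

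Our contributions are the following.

1. Theorem 1 enlarges the region and exponent of [1, Thm. 1]. An example shows that the earlier region is not ensemble-tight.
2. Theorem 2 shows that the new region and exponent are ensemble-tight under explicit non-degeneracy conditions.
3. Theorem 3 gives the exact exponent for the matched interference channel, with no such conditions.
4. Theorem 4 answers the second question in the negative, for both the standard and the cognitive MAC.

We use type class enumerators, as in [1], [6], [13]. The additional constraint in our region is of the kind introduced by Lapidoth [2], and Lemma 2 comes from [3]. Two observations let us apply these tools to dependent sums. First, the enumerators can be controlled for all candidate codewords at once, before any union bound over messages is taken. Second, if an atypical codeword of user 2 inflates the sum of the correct message, then the second decoding step fails anyway.

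### B. Notation

Logarithms are natural, $[z]^+=\max\{z,0\}$, and $H_2$ is the binary entropy function. Subscripts on a distribution denote marginals. For a distribution $V$ on $\mathcal X_1\times\mathcal X_2\times\mathcal Y$, we abbreviate

$$I_1(V)=I_V(X_1;X_2,Y),\qquad I_2(V)=I_V(X_2;X_1,Y).$$

A minimum over an empty set is $+\infty$. To *mix* $V$ with $V'$ means to replace $V$ by $(1-t)V+tV'$ for an arbitrarily small $t>0$. We use the standard estimates for types [11, Ch. 2], whose $O(\log n)$ terms are uniform over types.

## II. Main Results

### A. Achievable Rates and Exponent

Fix rates $R_1,R_2>0$ and input distributions $Q_1,Q_2$. After deleting unused letters, we may assume that these have full support. Let $Q_{\nu,n}$ be a type within $1/n$ of $Q_\nu$ in each entry. User $\nu$ has $M_\nu=\lceil e^{nR_\nu}\rceil$ codewords, each uniform on the type class of $Q_{\nu,n}$, and all codewords are independent. The ensemble-average error probability of (2) is denoted by $\bar p_e$.

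Let $\mathcal P$ be the set of joint distributions with input marginals $Q_1,Q_2$, and let $\mathcal P_n$ be the set of joint types with input marginals $Q_{1,n},Q_{2,n}$. Put $P^*=Q_1\times Q_2\times W$, and define

$$f(V)=\mathbb E_V[\log q],\qquad \phi(V)=f(V)+[R_2-I_2(V)]^+,\qquad J(V)=I_V(X_1;Y)+[I_2(V)-R_2]^+,\tag{3}$$

$$G(P)=\max_{\substack{V\in\mathcal P:\ V_{X_1Y}=P_{X_1Y}\\ I_2(V)\le R_2}}\phi(V),\qquad F(P)=\max\{f(P),G(P)\}.\tag{4}$$

The function $F$ is denoted by $\underline F$ in [1].

For $k=1,2,12$, we call $V$ *$k$-compatible* with $P$ if the two share their $(X_2,Y)$-marginal, their $(X_1,Y)$-marginal, or their $Y$-marginal, respectively. Let

$$\begin{aligned}
\mathcal T_1(P)&=\{V\in\mathcal P:V_{X_2Y}=P_{X_2Y},\ f(V)\ge F(P)\},\\
\mathcal T_2(P)&=\{V\in\mathcal P:V_{X_1Y}=P_{X_1Y},\ f(V)\ge f(P)\},\\
\mathcal T_{12}(P)&=\{V\in\mathcal P:V_Y=P_Y,\ \phi(V)\ge F(P)\}.
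\end{aligned}\tag{5}$$

These sets are compact, because $f$ and $\phi$ are upper semicontinuous. Finally, let

$$c_1(V)=I_1(V)-R_1,\quad c_2(V)=I_2(V)-R_2,\quad c_{12}(V)=\max\{J(V)-R_1,\ I_V(X_2;Y)-R_2\},\tag{6}$$

$$E(R_1,R_2)=\min_{k\in\{1,2,12\}}\ \inf_{P\in\mathcal P}\ \min_{V\in\mathcal T_k(P)}D(P\|P^*)+[c_k(V)]^+.\tag{7}$$

**Theorem 1.** *For every $W$, $q$, $Q_1$ and $Q_2$,*

$$\liminf_{n\to\infty}-\frac1n\log\bar p_e\ge E(R_1,R_2).$$

*Moreover, $E(R_1,R_2)>0$ if and only if*

$$R_1<\min_{V\in\mathcal T_1(P^*)}I_V(X_1;X_2,Y),\tag{8}$$

$$R_2<\min_{V\in\mathcal T_2(P^*)}I_V(X_2;X_1,Y),\tag{9}$$

$$R_1<\min_{\substack{V\in\mathcal T_{12}(P^*)\\ I_V(X_2;Y)\le R_2}}I_V(X_1;Y)+\big[I_V(X_2;X_1,Y)-R_2\big]^+.\tag{10}$$

*In particular, every pair in the closure of this region is achievable.*

*Proof.* See Section III. ∎

To compare this with [1], define

$$\tilde I(P)=\min\Big\{\min_{V\in\mathcal T_1(P)}I_1(V),\ \min_{V\in\mathcal T_{12}(P)}J(V)\Big\}.\tag{11}$$

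The bound on $R_1$ in [1, Thm. 1] is $R_1\le\tilde I(P^*)$. Indeed, that bound minimizes $I_1(\tilde P)+[I_2(\tilde P')-R_2]^+$ over pairs in $\mathcal P$ satisfying

$$\tilde P_{X_2Y}=P_{X_2Y},\qquad \tilde P'_{X_1Y}=\tilde P_{X_1Y},\qquad \max\{f(\tilde P),\phi(\tilde P')\}\ge F(P).$$

If $f(\tilde P)\ge F(P)$, the best $\tilde P'$ is $\tilde P_{X_1Y}\times Q_2$. If $\phi(\tilde P')\ge F(P)$, the best $\tilde P$ is $P_{X_2Y}\times\tilde P'_{X_1|Y}$. These choices give the two terms of (11).

Thus the conditions of [1] are (8)–(10), with weak inequalities and without the constraint $I_V(X_2;Y)\le R_2$. Likewise, the exponent of [1] is (7) with $c_{12}$ lowered to $J-R_1$.

We will also need the bound

$$\tilde I(P)\le\min\{I_1(P),J(P)\}.\tag{12}$$

If $F(P)=f(P)$, it follows by taking $V=P$. Otherwise, the maximizer in (4) lies in $\mathcal T_{12}(P)$ and has $J=I_P(X_1;Y)$, which is at most both terms on the right.

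#### Example

We borrow the parallel binary symmetric channels used in [2] for the rule (1). Let $Y=(Y_1,Y_2)$, where $Y_\nu$ is $X_\nu$ flipped independently with probability $\delta_\nu$, and $0<\delta_1<\delta_2<\frac12$. Take uniform inputs and

$$q=e^{-\theta(\mathbf 1\{x_1\ne y_1\}+\mathbf 1\{x_2\ne y_2\})},\qquad \theta\ge\log\frac{1-\delta_2}{\delta_2}.$$

Write $C(\delta)=\log2-H_2(\delta)$. Appendix A shows that Theorem 1 gives the whole rectangle $R_\nu<C(\delta_\nu)$, whereas [1, Thm. 1] requires

$$R_1+R_2\le2C\Big(\frac{\delta_1+\delta_2}2\Big)<C(\delta_1)+C(\delta_2).\tag{13}$$

For $(\delta_1,\delta_2)=(0.01,0.21)$, the sum rate rises from at most $1.001$ bits to more than $1.177$ bits. A gap remains when the region of [1] is optimized over the inputs and convexified. For uniform inputs, it also survives small perturbations of $q$, so it does not depend on the metric having product form.

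### B. Ensemble Tightness

In this subsection, $W$ and $q$ are strictly positive and each alphabet has at least two letters. For $a\in\mathbb R^{\mathcal X_2}$, define the $\mathcal X_1\times\mathcal Y$ matrix

$$Z_a(x_1,y)=\sum_{x_2}Q_2(x_2)e^{a(x_2)}q(x_1,x_2,y).\tag{14}$$

Let $a^*$ minimize $\mathbb E_{P^*}[\log Z_a(X_1,Y)]-\mathbb E_{Q_2}[a]$. It is unique up to an additive constant (see Section IV).

We call $q$ *regular* if, whenever $Z_a$ has rank one, every pair of its columns contains a $2\times2$ minor with non-zero gradient in $a$.

**Theorem 2.** *Let $W>0$ and $q>0$.*

*(a) If $q$ is regular, there is a countable set such that, for every $R_2>0$ outside it and every $R_1>0$,*

$$\lim_{n\to\infty}-\frac1n\log\bar p_e=E(R_1,R_2).$$

*(b) If $Z_{a^*}$ has rank at least two, there is a finite set such that, for every $R_2>0$ outside it, $\bar p_e\to1$ whenever one of (8)–(10) holds with $>$ in place of $<$.*

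*Proof.* See Section IV. ∎

Both hypotheses hold if $Z_a$ never has rank one. This covers the example above, where $Z_a(x_1,y)$ is larger when $x_1=y_1$. It also covers the numerical example of [1], where $Z_a(0,0)>Z_a(1,0)$ and $Z_a(0,2)<Z_a(1,2)$.

Appendix B shows that, for fixed $W,Q_1,Q_2$, both hypotheses hold for Lebesgue-almost every $q$. It also shows that the assumption $W>0$ cannot be dropped.

### C. Matched Decoding for the Interference Channel

Let $\bar p_{e,1}$ be the ensemble-average error probability of the first step of (2).

**Theorem 3.** *If $q=W$, then for every $W$, $Q_1$, $Q_2$ and all $R_1,R_2>0$,*

$$\lim_{n\to\infty}-\frac1n\log\bar p_{e,1}=E_{\rm IC}\triangleq\min_{P\in\mathcal P}D(P\|P^*)+\big[\min\{I_1(P),J(P)\}-R_1\big]^+.\tag{15}$$

*Proof.* See Section V. ∎

This is the counterpart, for independent codebooks, of the formulas of Averbuch and Merhav [9]. The proof also shows that the first-step exponent of [1] equals $E_{\rm IC}$ when $q=W$. Hence no further term can improve it in the matched case, a possibility left open in [1] and [7].

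### D. Capacity Regions of the Two Decoders

Our last result concerns arbitrary codes.

**Theorem 4.** *There are a noiseless MAC and a positive metric for which neither of the capacity regions of (1) and (2) contains the other. The same channel and metric have this property for the cognitive MAC.*

*Proof.* See Section VI. ∎

## III. Proof of Theorem 1

If $f(P^*)=-\infty$, then $P^*_{X_1Y}\times Q_2\in\mathcal T_2(P^*)$. In that case $E=0$ and (9) fails, so the theorem holds. We therefore assume that $q>0$ wherever $W>0$.

### Step 1: Error Events

By symmetry, let the message pair be $(1,1)$. We call $(\boldsymbol X_1^{(1)},\boldsymbol X_2^{(1)},\boldsymbol Y)$ the *transmitted triple*. It has type $P\in\mathcal P_n$ with probability

$$e^{-nD(P\|P^*)+O(\log n)}.\tag{16}$$

Write $q_{ij}=q^n(\boldsymbol X_1^{(i)},\boldsymbol X_2^{(j)},\boldsymbol Y)$ and $S_i=\sum_jq_{ij}$. The *type of $(i,j)$* is the joint type of these three sequences. The error event is exactly $\mathcal E_1\cup\mathcal E_2$, where

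$$\mathcal E_1=\{S_i\ge S_1\text{ for some }i\ne1\},\qquad \mathcal E_2=\{q_{1j}\ge q_{11}\text{ for some }j\ne1\}.$$

For $V\in\mathcal P_n$, define three further events:

- $\mathcal B_1(V)$: some $(i,1)$ with $i\ne1$ has type $V$.
- $\mathcal B_2(V)$: some $(1,j)$ with $j\ne1$ has type $V$.
- $\mathcal B_{12}(V)$: some $(i,j)$ with $i\ne1$ and $j\ne1$ has type $V$.

### Step 2: Two Auxiliary Lemmas

For $V\in\mathcal P_n$ and $(\boldsymbol x_1,\boldsymbol y)$ of type $V_{X_1Y}$, let $N(\boldsymbol x_1,\boldsymbol y,V)$ count the $j\ne1$ for which $(\boldsymbol x_1,\boldsymbol X_2^{(j)},\boldsymbol y)$ has type $V$. Put $\lambda(V)=e^{n[R_2-I_2(V)]^+}$. Let $\mathcal A$ be the event that, for **all** such $(\boldsymbol x_1,\boldsymbol y,V)$,

$$N(\boldsymbol x_1,\boldsymbol y,V)\le e^{\sqrt n}\lambda(V),\tag{17}$$

$$N(\boldsymbol x_1,\boldsymbol y,V)\ge e^{-\sqrt n}\lambda(V)\quad\text{if }I_2(V)\le R_2-n^{-1/2}.\tag{18}$$

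When the condition in (18) fails, its right-hand side is less than one. Hence, on $\mathcal A$, the lower bound in (18) holds for every non-zero count. The event $\mathcal A$ is independent of the transmitted triple.

**Lemma 1.** *$\mathbb P[\mathcal A^c]$ decays faster than any exponential.*

*Proof.* Each count $N$ is binomial with mean $\mu=e^{n(R_2-I_2(V))+O(\log n)}$. The Chernoff bounds give $\mathbb P[N\ge t]\le2^{-t}$ for $t\ge6\mu$, and $\mathbb P[N\le\mu/2]\le e^{-\mu/8}$. Thus each of (17) and (18) fails with probability at most $\exp(-e^{\sqrt n-O(\log n)})$. There are only exponentially many triples $(\boldsymbol x_1,\boldsymbol y,V)$. ∎

The next estimate appears in the proof of [3, Thm. 1]. We include a short proof.

**Lemma 2.** *Condition on a transmitted triple of type $P$. If $V\in\mathcal P_n$ is $k$-compatible with $P$, then*

$$\frac1{1+e^{nc_k(V)+O(\log n)}}\le\mathbb P[\mathcal B_k(V)]\le e^{-n[c_k(V)]^++O(\log n)}.\tag{19}$$

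*Proof.* Let $k=12$. Let $K$ count the pairs defining $\mathcal B_{12}(V)$, and put $\mu_{12}=\mathbb E[K]$. Let $\mu_\nu$ be the expected number of untransmitted codewords of user $\nu$ having joint type $V_{X_\nu Y}$ with the output. Up to polynomial factors,

$$\mu_\nu=e^{n(R_\nu-I_V(X_\nu;Y))},\qquad\mu_{12}=e^{n(R_1+R_2-I_V(X_1;Y)-I_2(V))}.$$

The smallest of the three is $e^{-nc_{12}(V)+O(\log n)}$. Each is an upper bound on $\mathbb P[K>0]$, which proves the upper bound.

For the lower bound, condition on one codeword of a pair having the required joint type with the output. The probability that the pair then has type $V$ does not depend on that codeword. Splitting $\mathbb E[K^2]$ according to which indices coincide therefore gives

$$\frac{\mathbb E[K^2]}{\mathbb E[K]^2}\le1+\frac1{\mu_1}+\frac1{\mu_2}+\frac1{\mu_{12}}.$$

Now use $\mathbb P[K>0]\ge\mathbb E[K]^2/\mathbb E[K^2]$. For $k=1,2$, the same argument applies to a binomial count with mean $e^{-nc_k(V)+O(\log n)}$. ∎

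### Step 3: Reduce an Error to a Single Type

For $P\in\mathcal P_n$, let $F_n(P)$ be the maximum of $f(P)$ and of the values $\phi(V)$ over all $V\in\mathcal P_n$ with $V_{X_1Y}=P_{X_1Y}$ and $I_2(V)\le R_2-n^{-1/2}$. Either $V=P$ is allowed here, or $\phi(P)\le f(P)+n^{-1/2}$. Hence

$$F_n(P)\ge\phi(P)-n^{-1/2}.\tag{20}$$

Suppose that the transmitted triple has type $P$ and that $\mathcal A$ occurs. By (18), $S_1\ge e^{nF_n(P)-\sqrt n}$.

For $i\ne1$, split $S_i$ into the term $j=1$ and one group for each type of the remaining terms. For large $n$, there are at most $e^{\sqrt n}$ parts. If $S_i\ge S_1$, one part is at least $e^{nF_n(P)-2\sqrt n}$. By (17), the group of type $V$ is at most $e^{n\phi(V)+\sqrt n}$.

Consequently, an error implies $\mathcal B_k(V)$ for some $k$ and some $k$-compatible $V\in\mathcal P_n$ with

$$\begin{aligned}
f(V)&\ge F_n(P)-3n^{-1/2}&&(k=1),\\
\phi(V)&\ge F_n(P)-3n^{-1/2}&&(k=12),\\
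f(V)&\ge f(P)&&(k=2).
\end{aligned}\tag{21}$$

The first two cases cover $\mathcal E_1$, and the third covers $\mathcal E_2$. By (16) and Lemma 2,

$$\bar p_e\le\mathbb P[\mathcal A^c]+\max_{(k,P,V)}e^{-n(D(P\|P^*)+[c_k(V)]^+)+O(\log n)},\tag{22}$$

where the maximum is over compatible triples satisfying (21).

### Step 4: Pass from Types to Distributions

Zeros of $q$ can make $F$ discontinuous. The following lemma is enough for our purposes.

**Lemma 3.** *Let $P_n\to P\in\mathcal P$ with $P_n\ll P^*$, and suppose that $c_2>0$ on $\mathcal T_2(P)$. If $P_n\in\mathcal P$, then $\liminf F(P_n)\ge F(P)$. If $P_n\in\mathcal P_n$, then $\liminf F_n(P_n)\ge F(P)$.*

*Proof.* The functions $f$ and $\phi$ are continuous on distributions supported in $\{q>0\}$. So $f(P_n)\to f(P)$, and we may assume $G(P)>f(P)$.

Let $V$ attain $G(P)$. If $I_2(V)=R_2$, then $f(V)>f(P)$ and $c_2(V)=0$, contrary to the hypothesis. Hence $I_2(V)<R_2$.

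Fix a small $t>0$ and put $V_n=P_n+(1-t)(V-P)$. For large $n$, this is a distribution supported in $\{q>0\}$, with the same $(X_1,Y)$- and $X_2$-marginals as $P_n$. It converges to $V^t=(1-t)V+tP$, and $I_2(V^t)<R_2$. Thus $\liminf F(P_n)\ge\phi(V^t)$. Letting $t\to0$ proves the first claim.

For the second claim, view $nV_n$ as a matrix with rows $(x_1,y)$ and columns $x_2$. Its row and column sums are integers. By the integrality theorem for network flows, each entry can be rounded to its floor or ceiling without changing these sums. Zero entries stay zero, so the same argument applies to the resulting types. ∎

### Step 5: Deduce the Exponent and the Rate Region

Take a subsequence along which $-\frac1n\log\bar p_e$ tends to its limit inferior and the maximizers $(k,P_n,V_n)$ in (22) converge to some $(k,P,V)$.

If some element of $\mathcal T_2(P)$ has $c_2\le0$, then $D(P\|P^*)\ge E$ by (7). Otherwise, Lemma 3, (21) and upper semicontinuity give $V\in\mathcal T_k(P)$. In both cases $D(P\|P^*)+[c_k(V)]^+\ge E$. With Lemma 1, this proves the bound on the exponent.

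Conditions (8)–(10) say exactly that $c_k>0$ on $\mathcal T_k(P^*)$ for each $k$. If this fails, then $P=P^*$ gives $E=0$.

Conversely, suppose that it holds and that $E=0$. Then, for some $k$, there are $P_m\in\mathcal P$ and $V_m\in\mathcal T_k(P_m)$ with $D(P_m\|P^*)\to0$ and $[c_k(V_m)]^+\to0$. By Lemma 3, any limit point $V$ of the $V_m$ lies in $\mathcal T_k(P^*)$. It has $c_k(V)\le0$, a contradiction. ∎

## IV. Proof of Theorem 2

Call $(k,P,V)$ *feasible* if $P\in\mathcal P$ and $V\in\mathcal T_k(P)$. Call it *strict* if, in addition, the inequality in (5) is strict. We show that strict triples cause errors, and then that they approximate feasible triples. Since $W,q>0$, the functions $f$, $\phi$ and $D(\cdot\|P^*)$ are continuous. By compactness, $G$ is upper semicontinuous.

### Step 1: Strict Triples Cause Errors

Let $\bar p_e(P_n)$ be the error probability given that the transmitted triple has type $P_n$.

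**Lemma 4.** *Let $(k,P,V)$ be strict, and let $P_n\in\mathcal P_n$ converge to $P$. Then $\bar p_e(P_n)\ge e^{-n[c_k(V)]^+-o(n)}$. If $c_k(V)<0$, then $\bar p_e(P_n)\to1$.*

*Proof.* Choose types $V_n\in\mathcal P_n$ that are $k$-compatible with $P_n$ and converge to $V$. To obtain them, take sequences whose joint type approaches $V$ and alter $o(n)$ symbols to correct the marginals. We claim that, for large $n$,

$$\mathcal A\cap\mathcal B_k(V_n)\subseteq\mathcal E_1\cup\mathcal E_2.\tag{23}$$

For $k=2$, this follows from $f(V_n)>f(P_n)$. For $k\in\{1,12\}$, suppose that $\mathcal A\cap\mathcal B_k(V_n)$ occurs and $\mathcal E_2$ does not. Group the terms $j\ne1$ of $S_1$ by their type $V'$.

- If $I_2(V')>R_2$, the group has at most $e^{\sqrt n}$ terms by (17). Each is smaller than $e^{nf(P_n)}$, because $\mathcal E_2$ does not occur.
- If $I_2(V')\le R_2$, the group contributes at most $e^{n\phi(V')+\sqrt n}$. Every limit point of such types is allowed in the maximum defining $G(P)$.

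Hence $S_1\le e^{nF(P)+o(n)}$, with a deterministic $o(n)$ term.

On the other hand, some $i\ne1$ has $S_i\ge e^{nf(V_n)}$ if $k=1$. If $k=12$, some $i\ne1$ has $S_i\ge e^{n\phi(V_n)-\sqrt n}$, by the remark after (18). Strictness gives $S_i>S_1$ for large $n$, proving (23).

Therefore $\bar p_e(P_n)\ge\mathbb P[\mathcal B_k(V_n)]-\mathbb P[\mathcal A^c]$, and Lemmas 1 and 2 complete the proof. ∎

### Step 2: Remove Trivial Metrics

Suppose that $\log q$ has the form $\alpha(x_1)+\beta(x_2,y)$ or $\alpha(x_2)+\beta(x_1,y)$. Constant composition then forces a tie in one of the two steps. So $\bar p_e=1$, Theorem 1 gives $E=0$, and both parts of Theorem 2 hold.

Otherwise, for each $k=1,2$, the function $f$ varies along some direction that preserves the input marginals and $k$-compatibility. Since $P^*>0$, there is a $V^{(k)}\in\mathcal P$, $k$-compatible with $P^*$, such that

$$f(V^{(k)})>f(P^*).\tag{24}$$

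We set $V^{(12)}=V^{(1)}$.

### Step 3: A Dual Formula and an Auxiliary Lemma

Put $\psi=f-I_2$. This function is concave on $\mathcal P$, and $\phi=\max\{f,R_2+\psi\}$. Let $\mathcal U$ be the set of distributions on $\mathcal X_1\times\mathcal Y$ with $X_1$-marginal $Q_1$, and write $U^*=P^*_{X_1Y}$. For $U\in\mathcal U$, define

$$\Lambda(U)=\max_{V\in\mathcal P:\,V_{X_1Y}=U}\psi(V),\qquad L(U,a)=\mathbb E_U[\log Z_a]-\mathbb E_{Q_2}[a].$$

Then $\Lambda$ is concave, and

$$G(P)\le R_2+\Lambda(P_{X_1Y}).\tag{25}$$

We use a duality argument of the kind familiar from single-user mismatched decoding [14]. The function $L(U,\cdot)$ is unchanged when a constant is added to $a$. On the subspace $\mathbb E_{Q_2}[a]=0$, it is strictly convex. It is also at least $\max_{x_2}a(x_2)$ minus a constant independent of $U$. So it has a unique minimizer $a_U$ on this subspace, and $a_U$ is continuous in $U$.

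Let $T_a(x_2|x_1,y)=Q_2(x_2)e^{a(x_2)}q(x_1,x_2,y)/Z_a(x_1,y)$. Stationarity at $a_U$ says that $V_U\triangleq U\times T_{a_U}$ has $X_2$-marginal $Q_2$. For any $U\times T\in\mathcal P$, direct expansion gives

$$\psi(U\times T)=L(U,a)-D(T\|T_a|U).$$

Hence $\Lambda(U)=\min_aL(U,a)$. The unique maximizer defining $\Lambda(U)$ is $V_U$, which is continuous in $U$.

For a real matrix $d$, put $\Delta_d(a)=\sum_{x_1,y}d(x_1,y)\log Z_a(x_1,y)$. If $U+td\in\mathcal U$, the dual formula gives

$$t\Delta_d(a_{U+td})\le\Lambda(U+td)-\Lambda(U)\le t\Delta_d(a_U).$$

By continuity of $a_U$,

$$\Lambda(U+td)=\Lambda(U)+t\Delta_d(a_U)+o(t).\tag{26}$$

A *switch* is a matrix $d$ with entries $+1$ at $(x_1,y),(x_1',y')$, entries $-1$ at $(x_1',y),(x_1,y')$, and zeros elsewhere. The corresponding minor of $Z_a$ is a smooth positive function times $e^{\Delta_d(a)}-1$. So the minor vanishes exactly when $\Delta_d$ does, and at such a point their gradients are positive multiples of each other.

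**Lemma 5.** *Let $q$ be regular, and let $U,\tilde U\in\mathcal U$ satisfy $U_Y=\tilde U_Y$ and $\Lambda(\tilde U)\ge\Lambda(U)$. Then there are $U',\tilde U'\in\mathcal U$, arbitrarily close to $U,\tilde U$, with $U'_Y=\tilde U'_Y$ and $\Lambda(\tilde U')>\Lambda(U')$.*

*Proof.* If $U_Y$ is a point mass, then $U=\tilde U$, and we replace both by one nearby positive element of $\mathcal U$. We may thus assume that the support $\mathcal Y_0$ of $U_Y$ has at least two letters. Let $\mathcal S$ be the set of elements of $\mathcal U$ with this $Y$-marginal.

If $\tilde U$ does not maximize $\Lambda$ on $\mathcal S$, mixing it with a maximizer proves the claim. So assume that it does, and move $U$ slightly into the relative interior of $\mathcal S$. The claim now follows unless $\Lambda$ equals its maximum on a neighborhood of $U$ in $\mathcal S$.

In this remaining case, let $a=a_U$, and let $d$ be a switch within the columns $\mathcal Y_0$. For all small $|t|$ and all $a'$,

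$$L(U,a')+t\Delta_d(a')\ge\Lambda(U+td)=L(U,a).$$

Taking $a'=a$ gives $\Delta_d(a)=0$. Thus $a$ minimizes the left-hand side for each such $t$, and so $\nabla\Delta_d(a)=0$. By regularity, $Z_a$ cannot have rank one. Hence some switch $d'$, not confined to $\mathcal Y_0$, has $\Delta_{d'}(a)>0$.

The difference $\tilde U-U$ is a linear combination of switches within $\mathcal Y_0$. Therefore $L(\tilde U,a)=L(U,a)=\Lambda(\tilde U)$, which gives $a_{\tilde U}=a$. Choose $\epsilon>0$ with $U^*+\epsilon d'\in\mathcal U$, and put

$$U'=(1-t)U+tU^*,\qquad\tilde U'=(1-t)\tilde U+t(U^*+\epsilon d').$$

These have equal $Y$-marginals. By (26), $\Lambda(\tilde U')-\Lambda(U')=t\epsilon\Delta_{d'}(a)+o(t)$, which is positive for small $t>0$. ∎

### Step 4: Deduce the Exact Exponent

By (16) and Lemma 4, every strict triple gives

$$\limsup_{n\to\infty}-\frac1n\log\bar p_e\le D(P\|P^*)+[c_k(V)]^+.$$

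The right-hand side is continuous in $(P,V)$. In view of Theorem 1, part (a) follows if every feasible triple is a limit of strict triples.

We first define the exceptional rates. Write $G_r$ for $G$ at $R_2=r$, so that $G_{r'}\ge G_r+r'-r$ for $r'>r$. For $k\in\{1,12\}$, let $\mathcal K_k$ be the set of $k$-compatible pairs $(P,V)\in\mathcal P^2$ with $f(V)\ge f(P)$. Fix a countable base of non-empty relatively open subsets of $\mathcal K_k$. For each member $O$ of this base, the function

$$r\mapsto\sup_{(P,V)\in O}\{f(V)-G_r(P)\}\tag{27}$$

is finite and strictly decreasing, so it has at most one zero. We exclude these countably many zeros.

Now let $(k,P,V)$ be feasible.

*Case 1: $k=2$.* Mixing $(P,V)$ with $(P^*,V^{(2)})$ gives a strict triple, by (24).

*Case 2: $k=1$, or $k=12$ and $I_2(V)\ge R_2$.* Here $f(V)\ge F(P)$, so $(P,V)\in\mathcal K_k$. For every $O$ containing this pair, (27) is non-negative at $R_2$, and hence positive. So there is an arbitrarily close pair $(P',V')\in\mathcal K_k$ with $f(V')>G(P')$.

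Mix this pair with $(P^*,V^{(k)})$. This makes $f(V')>f(P')$, and it preserves $f(V')>G(P')$ by upper semicontinuity. Since $\phi\ge f$, the resulting triple is strict.

*Case 3: $k=12$ and $I_2(V)<R_2$.* Here $\phi(V)=R_2+\psi(V)$. If $V$ does not maximize $\psi$ among the elements of $\mathcal P$ with its $Y$-marginal, mixing it with a maximizer gives a strict triple.

Otherwise, put $U=P_{X_1Y}$ and $\tilde U=V_{X_1Y}$. Then $V=V_{\tilde U}$ and $\Lambda(\tilde U)\ge\Lambda(U)$. By (4), $f(U\times Q_2)\le G(P)-R_2$. Mixing $P$ with $U\times Q_2$ therefore makes $f(P)<\phi(V)$ without changing $U$.

Take $U',\tilde U'$ from Lemma 5, and put $V'=V_{\tilde U'}$, which is close to $V$. Choose $P'\in\mathcal P$ close to $P$ with $P'_{X_1Y}=U'$. Such a $P'$ is obtained by changing $(X_1,Y)$ through a maximal coupling of $U$ and $U'$, leaving $X_2$ unchanged. Continuity gives $\phi(V')>f(P')$, and (25) gives

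$$\phi(V')\ge R_2+\Lambda(\tilde U')>R_2+\Lambda(U')\ge G(P').$$

So $(12,P',V')$ is strict. This proves part (a).

### Step 5: Deduce the Strong Converse

It suffices to find a strict triple $(k,P^*,V)$ with $c_k(V)<0$. Indeed, the transmitted type is within $n^{-1/4}$ of $P^*$ with probability tending to one. Applying Lemma 4 to the type in this neighborhood with the smallest conditional error probability then gives $\bar p_e\to1$.

Let $\rho$ be the right-hand side of (9), which does not depend on the rates. We exclude $R_2=\rho$. If $R_2>\rho$, mixing the minimizer in (9) with $V^{(2)}$ gives the required triple.

Now assume $R_2<\rho$. If $G(P^*)>f(P^*)$, the maximizer in (4) has $I_2<R_2$, as in Lemma 3. By concavity of $\psi$, it then attains $\Lambda(U^*)$. Hence

$$F(P^*)\in\{f(P^*),\ R_2+\Lambda(U^*)\}.\tag{28}$$

With all maxima taken over $V\in\mathcal P$, define

$$f_1=\max_{V_{X_2Y}=P^*_{X_2Y}}f(V),\qquad\Lambda^*=\max_{V_Y=P^*_Y}\psi(V),\qquad\gamma(r)=\max_{\substack{V_Y=P^*_Y\\ I_V(X_2;Y)\le r}}f(V).$$

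These quantities have the following properties.

- By (24), $f_1>f(P^*)$ and $\sup_r\gamma(r)>f(P^*)$.
- Since $Z_{a^*}$ has rank at least two, some switch has $\Delta_d(a^*)>0$. As $U^*>0$, (26) gives $\Lambda^*>\Lambda(U^*)$.
- The function $\gamma$ is concave. Taking $r=I_2(V)$ for a $V$ attaining $\Lambda^*$ gives $\sup_r\{\gamma(r)-r\}\ge\Lambda^*>\Lambda(U^*)$.

A concave function of one variable takes each value below its supremum at most twice. So there are only finitely many $R_2$ for which one of

$$f_1,\qquad R_2+\Lambda^*,\qquad\gamma(R_2)\tag{29}$$

equals one of the two numbers in (28). We exclude these rates. Any number in (29) that is at least $F(P^*)$ is then strictly larger.

Suppose that (8) is strictly reversed, and let $V$ be its minimizer. Then $f_1\ge f(V)\ge F(P^*)$. Mixing $V$ with a distribution attaining $f_1$ gives a strict triple and preserves $c_1<0$.

Suppose that (10) is strictly reversed, and let $V$ be its minimizer, so that $J(V)<R_1$.

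- If $I_2(V)<R_2$, then $R_2+\Lambda^*\ge\phi(V)\ge F(P^*)$, and $I_V(X_2;Y)<R_2$. Mix $V$ with a distribution attaining $\Lambda^*$.
- If $I_2(V)\ge R_2$, then $\gamma(R_2)\ge f(V)\ge F(P^*)$. Mix $V$ with a distribution attaining $\gamma(R_2)$. This gives $f(V)>F(P^*)$ and, by convexity, keeps $I_V(X_2;Y)\le R_2$. Mixing next with $Q_1\times Q_2\times P^*_Y$ makes the latter inequality strict.

In each case we obtain a strict triple with $c_{12}<0$. This proves part (b). ∎

## V. Proof of Theorem 3

### Step 1: Upper Bound on the Error Probability

Apply (22) to $\mathcal E_1$ alone, so that $k\in\{1,12\}$. Use (20), $\phi\ge f$ and $c_{12}\ge J-R_1$, and pass to a convergent subsequence. This bounds the exponent from below by $E'$, the smaller of

$$\inf_{\substack{V_{X_2Y}=P_{X_2Y}\\ f(V)\ge f(P)}}D(P\|P^*)+[I_1(V)-R_1]^+\quad\text{and}\quad\inf_{\substack{V_Y=P_Y\\ \phi(V)\ge\phi(P)}}D(P\|P^*)+[J(V)-R_1]^+,$$

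where $P,V\in\mathcal P$ and $P\ll P^*$.

We show that $E'\ge E_{\rm IC}$ by the exchange argument of Csiszár and Körner [12]. For $q=W$ and $V\in\mathcal P$,

$$D(V\|P^*)=I_1(V)+I_V(X_2;Y)-H(V_Y)-f(V)=J(V)+R_2-H(V_Y)-\phi(V).\tag{30}$$

Take a pair in the second infimum. If $J(V)\ge J(P)$, its objective is at least $D(P\|P^*)+[J(P)-R_1]^+\ge E_{\rm IC}$. Otherwise, (30) gives $D(V\|P^*)\le D(P\|P^*)$, and the objective is at least $D(V\|P^*)+[J(V)-R_1]^+\ge E_{\rm IC}$. The first infimum is handled in the same way, with $(I_1,f)$ in place of $(J,\phi)$.

The first-step exponent of [1] is $\inf_P\{D(P\|P^*)+[\tilde I(P)-R_1]^+\}$. It is at least $E'$ because $F\ge\phi\ge f$, and at most $E_{\rm IC}$ by (12). So it equals $E_{\rm IC}$.

### Step 2: Lower Bound on the Error Probability

The following argument applies to any decoder. Let the messages be uniform, fix $P\in\mathcal P_n$ with $P\ll P^*$, and reveal the type of the transmitted triple to the receiver. Condition on this type being $P$. Given the codebooks and the output, the message pair is then uniform over the pairs of type $P$.

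Let $K_i$ be the number of such pairs with first index $i$, and put $\kappa=2e^{2\sqrt n}$. If the two largest $K_i$ are within a factor $\kappa$, every estimate of the first message errs with conditional probability at least $1/(1+\kappa)$.

By symmetry, the probability of this situation can be computed with $(1,1)$ sent. On $\mathcal A\cap\mathcal B_{12}(P)$, every $K_i$ is at most $2e^{\sqrt n}\lambda(P)$. Moreover, $K_1$ and at least one other $K_i$ are at least $e^{-\sqrt n}\lambda(P)$. So the situation occurs on this event.

If the second message is also revealed, the first is uniform over the remaining candidates. On $\mathcal B_1(P)$ there are at least two, and the conditional error probability is at least $1/2$.

By (16) and Lemmas 1 and 2, these two arguments give

$$\bar p_{e,1}\ge\exp\Big(-n\big(D(P\|P^*)+\min\{[c_1(P)]^+,[c_{12}(P)]^+\}\big)-o(n)\Big).\tag{31}$$

If $c_1(P)>0$, then

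$$I_P(X_2;Y)-R_2<I_P(X_2;Y)+I_1(P)-R_1-R_2\le J(P)-R_1,$$

so $c_{12}(P)=J(P)-R_1$. Hence, whatever the sign of $c_1(P)$, the minimum in (31) equals $[\min\{I_1(P),J(P)\}-R_1]^+$.

Finally, approximate the minimizer in (15) by types in $\mathcal P_n$ supported in $\{W>0\}$. This is done by altering $o(n)$ input symbols and choosing possible outputs at the altered positions. Then (31) gives the matching bound. ∎

## VI. Proof of Theorem 4

Let $\mathcal X_1=\{0,1,2\}$, and let $\mathcal X_2$ consist of 100 letters divided into 50 pairs. The output is $Y=(Y_1,Y_2)=(X_1,X_2)$. Define

$$q(x_1,x_2,y)=\begin{cases}
5&x_1=y_1,\ x_2=y_2,\\
4&x_1=y_1,\ x_2\text{ is the partner of }y_2,\\
1&x_1=y_1,\ x_2\text{ is outside the pair of }y_2,\\
6&\{x_1,y_1\}=\{1,2\},\ x_2=y_2,\\
2&\text{otherwise.}
\end{cases}$$

### Step 1: Rates Achieved Only by Successive Decoding

Let user 1 use all of $\mathcal X_1^n$, and let user 2 use all sequences over one fixed pair. The sum in (2) factorizes over positions. The factor is $9$ for the correct letter of user 1 and at most $8$ for a wrong letter. The second step succeeds because $5>4$. Thus $(\log3,\log2)$ is achieved with zero error.

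For the cognitive MAC, let the first message also select the pair used at each position. A wrong pair gives a factor of at most $4$. Thus $(\log150,\log2)$ is achieved with zero error.

Now consider (1) with an arbitrary code. Suppose that two messages of user 1 have codewords with zeros in the same positions. When either is sent, the other has at least as large a metric, and a strictly larger one if the codewords differ. So the probability of correct decoding is at most $2^n/M_1$, which forces $R_1\le\log2$.

For the cognitive MAC, the same argument applies to message pairs sharing both the zero positions of $\boldsymbol x_1$ and the sequence $\boldsymbol x_2$. It forces $R_1+R_2\le\log200<\log300$.

### Step 2: Rates Achieved Only by Maximum-Metric Decoding

Use the codebooks $\{0,1\}^n$ and $\mathcal X_2^n$. At each position, the transmitted letters have metric $5$ and all other choices have metric at most $4$. So (1) achieves $(\log2,\log100)$ with zero error.

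We show that (2) cannot achieve this pair, even with a cognitive code. Let $K$ be the number of correctly decoded message pairs. These pairs have distinct outputs.

Suppose first that some codeword of user 1 is within Hamming distance $n/5$ of all the others. A ternary ball of this radius has at most $e^{n(H_2(1/5)+(\log2)/5)}\le1.9^n$ elements. Hence $K\le190^n$.

Otherwise, for each $i$ there is an $i'$ whose codeword is at distance more than $n/5$ from $\boldsymbol x_1^{(i)}$. When $\boldsymbol y_1=\boldsymbol x_1^{(i)}$, the sum for $i'$ is at least $M_22^{n/5}$, whatever $\boldsymbol y_2$ is. On the other hand, since $5+4+98=107$,

$$\sum_{\boldsymbol y_2}\sum_jq^n\big(\boldsymbol x_1^{(i)},\boldsymbol x_2^{(i,j)},(\boldsymbol x_1^{(i)},\boldsymbol y_2)\big)=M_2\,107^n.$$

So, among outputs with $\boldsymbol y_1=\boldsymbol x_1^{(i)}$, the first step selects $i$ for at most $(107\cdot2^{-1/5})^n\le94^n$ values of $\boldsymbol y_2$. Hence $K\le M_194^n$.

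The probability of correct decoding is therefore at most

$$\max\Big\{\frac{190^n}{M_1M_2},\ \frac{94^n}{M_2}\Big\}.$$

This tends to zero when $M_1\ge(2e^{-\delta})^n$ and $M_2\ge(100e^{-\delta})^n$ with $\delta$ small. ∎

## VII. Conclusion

The region of [1] for successive decoding over the standard MAC is not ensemble-tight. One additional mutual information constraint gives a larger region. For positive channels and generic metrics, this region and its exponent are exact outside a countable set of values of $R_2$. We have also found the exact exponent for the matched interference channel, and shown that the true capacity regions of the two decoders are incomparable in general.

We have not determined the mismatched ensemble performance in the cases excluded from Theorem 2. Appendix B shows that a different formula is needed for some channels with zero transition probabilities. A general characterization of the true capacity region also remains open.

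## Appendix A: Details of the Example

Write $C_\nu=C(\delta_\nu)$ and $\bar\delta=(\delta_1+\delta_2)/2$. For $V\in\mathcal P$, let $e_\nu=V[X_\nu\ne Y_\nu]$. Then $f(V)=-\theta(e_1+e_2)$, and Fano's inequality gives $I_\nu(V)\ge I_V(X_\nu;Y)\ge C(e_\nu)$.

If $I_V(X_2;Y)\le R_2\le C_2$, then $e_2\ge\delta_2$. By concavity of $H_2$ and the choice of $\theta$,

$$[R_2-I_2(V)]^+\le H_2(e_2)-H_2(\delta_2)\le\theta(e_2-\delta_2).$$

Hence

$$\phi(V)\le-\theta(e_1+\delta_2).\tag{32}$$

Applying this to the distributions in (4), which have $e_1=\delta_1$, gives $F(P^*)=f(P^*)=-\theta(\delta_1+\delta_2)$ for all $R_2\le C_2$.

*The new region.* Let $R_\nu<C_\nu$, and let $V$ be $k$-compatible with $P^*$ with $c_k(V)\le0$.

- If $k=1$, then $e_1>\delta_1$ and $e_2=\delta_2$.
- If $k=2$, then $e_1=\delta_1$ and $e_2>\delta_2$.
- If $k=12$, then $e_1>\delta_1$ and (32) applies.

In each case $V\notin\mathcal T_k(P^*)$, so (8)–(10) hold.

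*The earlier region.* Since $P^*\in\mathcal T_2(P^*)$, this region has $R_2\le C_2$. Let $V$ describe two independent binary symmetric channels with crossover probability $\bar\delta$ and uniform inputs. Then $f(V)=f(P^*)$, so $V\in\mathcal T_{12}(P^*)$. As $C(\bar\delta)>R_2$, we have $J(V)=2C(\bar\delta)-R_2$. This proves (13), where the strict inequality follows from strict convexity of $C$.

*Optimized inputs.* By (12), the region of [1] lies in $\{R_\nu\le I(X_\nu;Y_\nu)\}$ for any inputs. Suppose that its sum rate approached $C_1+C_2$ along some sequence of inputs. Then the inputs would tend to uniform and the rates to $(C_1,C_2)$.

Choose $V$ as above, but with crossover probability slightly below $\bar\delta$. At the limit, $f(V)>F(P^*)$ and $J(V)<C_1$. By compactness, $F$ is jointly upper semicontinuous in the distribution and $R_2$. So, after a vanishing correction of its marginals, $V$ violates $R_1\le\tilde I(P^*)$ far enough along the sequence. This is a contradiction. Taking a convex hull does not increase the largest sum rate.

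*Perturbed metrics.* Fix rates in the open rectangle near $(C_1,C_2)$, so that this last $V$ has $J(V)<R_1$. The compatible distributions with $c_k\le0$ form a compact set, so they miss the inequalities in (5) by a positive margin. Changing $\log q$ by at most $\epsilon$ changes $f$, $\phi$ and $F$ by at most $\epsilon$. For small $\epsilon$, the rate pair therefore stays inside our region and outside that of [1].

## Appendix B: The Hypotheses of Theorem 2

*The conditions on the metric are generic.* Fix a switch $d$ with entry $+1$ at $(x_1,y)$, and multiply $q(x_1,\cdot,y)$ by $e^t$. This leaves $a^*$ unchanged and replaces $\Delta_d$ by $\Delta_d+t$. So the corresponding minor of $Z_{a^*}$ vanishes for only one $t$.

By Sard's theorem, the critical values of the smooth function $\Delta_d$ form a null set. So, for almost every $t$, the minor and its gradient never vanish together. Choosing one switch for each pair of columns and applying Fubini's theorem shows that both hypotheses hold for almost every $q$.

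*Positivity of the channel cannot be dropped.* Take uniform binary inputs and $Y=(X_1,X_2)$. Let $q=3$ if $x_2=y_2$, let $q=2$ if $x_2\ne y_2$ and $x_1=y_1$, and let $q=1$ otherwise. Every $Z_a$ has rank two.

As $R_2\to0$, we have $G(P^*)\to\frac12\log6<\log3=f(P^*)$. For small $R_2$, it follows that $Q_1\times P^*_{X_2Y}\in\mathcal T_1(P^*)$. Thus the right-hand side of (8) is zero and $E=0$.

Nevertheless, $q_{ij}\le q_{1j}$ for all $i$ and $j$. The inequality is strict if both codewords differ from the transmitted ones at a common position. So decoding succeeds whenever neither transmitted codeword is repeated and every position takes both values in the codebook of user 2. Hence $\bar p_e$ decays exponentially for all $0<R_1,R_2<\log2$, and the conclusions of both parts of Theorem 2 fail. Here the dominant terms of the sums tie exactly, and exponentially smaller terms decide the outcome.
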